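\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\fm{{\mathfrak m}}
\newcommand\eps{\epsilon}
\newcommand\TV{{\rm TV}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{Sharp quasi-static limits for the symmetric simple exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the symmetric simple exclusion on $2N+1$ sites with reservoirs
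that vary on an arbitrary time scale much longer than $N^2$. We determine
the law of the whole configuration, for any initial configuration. We then
obtain the exact asymptotics of its total variation distance and of its
relative entropy with respect to the instantaneous non-equilibrium stationary
state. On the time scale $N^{2+\alpha}$, De Masi and Olla proved local
equilibrium for all $\alpha>0$. When the reservoirs move with nonzero speed,
we show that the law merges with the stationary state if and only if
$\alpha>1/2$, with a Gaussian crossover at $\alpha=1/2$. We also find the
largest windows on which local equilibrium holds in total variation.
\end{abstract}
\keywords{Quasi-static limits, non-equilibrium stationary states, relative
entropy, strong Rayleigh measures}
\maketitle

\section{Introduction}

In a quasi-static transformation a system is supposed to pass through the
stationary states selected by the current values of the external parameters.
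De Masi and Olla \cite{DO} gave this idea a microscopic meaning. For the
symmetric simple exclusion with reservoirs varying on the time scale
$N^{2+\alpha}$, $\alpha>0$, they proved that the expectation of any local
function converges to its Bernoulli value at the linear density profile
\cite[Theorem 2.1]{DO}.

A stationary state is, however, a measure on entire configurations, and out of
equilibrium it has long range correlations \cite{Sp} that a local limit does
not detect. Does the system really pass through these measures, and how slow
must the driving be?

We answer these questions on every time scale $N^2\ell$ with
$\ell=\ell_N\to\infty$. The density lags behind the stationary profile by a
quantity of order $\ell^{-1}$, while its fluctuations are of order $N^{-1/2}$.
This suggests a transition at $\ell\asymp\sqrt N$. The main point is that
nothing but the lag separates the two measures: their centered correlation
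functions, of all orders together, differ by $O(\ell^{-1})$ in $L^2$ norm. From
this we compute the total variation distance and the relative entropy, with
their constants, below, at and above the transition. The difference of the
reservoir densities need not be small.

The results are stated in Section \ref{s2}. In Section \ref{s3} we bound the
correlation functions pointwise, and in Section \ref{s4} we sum them over all
orders. Section \ref{s5} identifies the Gaussian limit, Section \ref{s6} treats
the relative entropy, and Section \ref{s7} gives some consequences. The zero
range process and the oscillator chain of \cite{DO} are not considered here.

Quasi-static limits have since been studied at the level of large deviations
\cite{DO2} and for the asymmetric exclusion \cite{DMOX}. The closest result on
slow driving is due to Chavez and Landim \cite{CL}, who derived the correction
of order $\ell^{-1}$ to the density of weakly asymmetric exclusion processes
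for $1\ll\ell\ll N^{1/4}$. For constant reservoirs, Derrida, Lebowitz and Speer
\cite{DLS} found a Gaussian correction to the stationary entropy by a formal
expansion. Bodineau and Dagallier \cite{BD} approximated the stationary state
in relative entropy by a Gaussian tilt of a product measure, and recovered that
correction. Total variation convergence with constant reservoirs is studied in
\cite{GJMM,Sa,Tr,C1}.

Several ideas below are borrowed. The strong Rayleigh property comes from
\cite{BBL,W}. For the reversible exclusion on a torus, Chen \cite{C2} uses it
to get an $L^2$ bound with a small exponential weight on the degree, and then
lets the dynamics raise the weight. We use the same scheme. The difficulty here
is that the dynamics is neither reversible nor autonomous, and keeps creating
correlations. The block replacement in Lemma \ref{pot} is modelled on Jara and
Menezes \cite{JM}. The Hamilton--Jacobi inequality and the path in Section
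\ref{s6} come from macroscopic fluctuation theory \cite{MFT}.

\section{Simple exclusion with slowly varying reservoirs}\label{s2}

Let $\Lambda_N=\{-N,\dots,N\}$, $n=2N+1$ and $u_x=(x+N+\frac12)/n\in(0,1)$. For
a function $F$ on $\{0,1\}^{\Lambda_N}$ put
$\nabla_zF(\eta)=F(\eta^{z,z+1})-F(\eta)$, where $\eta^{z,z+1}$ has $\eta_z$
and $\eta_{z+1}$ exchanged, and $D_xF=F|_{\eta_x=1}-F|_{\eta_x=0}$. For
$a=(a_-,a_+)\in[0,1]^2$ let
\begin{equation}
L_a=n^2\sum_{z=-N}^{N-1}\nabla_z+2n^2\sum_\pm(a_\pm-\eta_{\pm N})D_{\pm N}.
\end{equation}
Let $\rho_\pm:[0,\infty)\to(0,1)$ be Lipschitz and let $\ell=\ell_N\to\infty$.
We study the process with generator $\ell L_{(\rho_-(t),\rho_+(t))}$ started
from a configuration $\eta_0$. The model of \cite{DO} is the case
$\ell=N^{2+\alpha}/(2n^2)\sim N^\alpha/8$.

Fix $t>0$. Let $\mu$ be the law at time $t$ and $\bar\mu$ the stationary state
of $L_{(\rho_-(t),\rho_+(t))}$. Put
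\[
b=\rho_+(t)-\rho_-(t),\qquad \bar\rho(u)=\rho_-(t)+bu,\qquad
\bar\chi=\bar\rho(1-\bar\rho).
\]
Functions on $[0,1]$ are evaluated at a site $x$ through $u_x$; thus
$\bar\mu[\eta_x]=\bar\rho(u_x)$. Let $\rho(x)=\mu[\eta_x]$ and
$\chi_x=\rho(x)(1-\rho(x))$, and let $\nu_\rho$ be the product measure with
profile $\rho$. A subscript $A\subset\Lambda_N$ denotes a product over $x\in A$.
The centered correlation functions are $v(A)=\mu[(\eta-\rho)_A]$ and
$\bar v(A)=\bar\mu[(\eta-\bar\rho)_A]$.

On $L^2[0,1]$ let $G=(-\partial_u^2)^{-1}$ with Dirichlet conditions, so that
$G(u,u')=u(1-u')$ for $u\le u'$. Define
\[
\cC=\bar\chi-b^2G,\qquad K=b^2\bar\chi^{-1/2}G\bar\chi^{-1/2},\qquad
J=K(1-K)^{-1}.
\]
Since $-\bar\chi''=2b^2$, we have $K\sqrt{\bar\chi}\le\frac12\sqrt{\bar\chi}$,
and Schur's test gives $0\le K\le\frac12$. Hence
$\cC=\sqrt{\bar\chi}(1-K)\sqrt{\bar\chi}$ is invertible. The operators $K$ and
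$J$ are nonnegative with continuous kernels, and so are of trace class.

\begin{thm}\label{T1}
Uniformly in $\eta_0$, for $N$ large,
\begin{equation}\label{T1a}
\sum_{A\subset\Lambda_N}\frac{(v(A)-\bar v(A))^2}{\bar\chi_A}\le\frac C{\ell^2}.
\end{equation}
Moreover, with $\xi_x=(\eta_x-\rho(x))/\sqrt{\chi_x}$, uniformly in $\eta_0$,
\begin{equation}\label{T1b}
\Big\|\frac{d\mu}{d\nu_\rho}-\frac1{\sqrt{\det(1-K)}}
\exp\Big\{-\frac1{2n}\sum_{x,y}J(u_x,u_y)\xi_x\xi_y\Big\}
\Big\|_{L^2(\nu_\rho)}\longrightarrow0 .
\end{equation}
\end{thm}

When $\rho_\pm$ have left derivatives $\dot\rho_\pm$ at $t$, which is the case
for almost every $t$, put
\[
\psi(u)=G\partial_t\bar\rho\,(u)
=\frac{u(1-u)}6\big[(2-u)\dot\rho_-+(1+u)\dot\rho_+\big],\qquad
\fm^2=\langle\psi,\cC^{-1}\psi\rangle .
\]
We write $H$ for relative entropy and $\Phi$ for the standard normal
distribution function.

\begin{thm}\label{T2}
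Let $\sigma_N=\sqrt n/\ell_N$. For every $t>0$ we have
$H(\mu|\bar\mu)\le C\sigma_N^2$. If $\dot\rho_\pm$ exist and are not both zero,
then $\fm>0$ and, uniformly in $\eta_0$,
\begin{align}
\|\mu-\bar\mu\|_\TV&=(1+o(1))\big[2\Phi(\sigma_N\fm/2)-1\big],\label{T2a}\\
H(\mu|\bar\mu)&=(1+o(1))\,\sigma_N^2\fm^2/2.\label{T2b}
\end{align}
\end{thm}

On the time scale $N^{2+\alpha}$ this gives
$H(\mu|\bar\mu)\sim64\,\fm^2N^{1-2\alpha}$ for every $\alpha>0$. The distance
tends to $1$ for $\alpha<\frac12$ and to $2\Phi(4\sqrt2\,\fm)-1$ for
$\alpha=\frac12$. It is asymptotic to $8\fm N^{1/2-\alpha}/\sqrt\pi$ for
$\alpha>\frac12$.

The local statement of \cite{DO} takes the following sharp form.

\begin{cor}\label{C3}
Let $r\in[-1,1]$ and $u=(1+r)/2$, and let $B\subset\Lambda_N$ be an interval of
$m=m_N$ sites containing $[Nr]$. Uniformly in $\eta_0$, the total variation
distance between the marginal of $\mu$ on $B$ and the Bernoulli measure of
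constant density $\bar\rho(u)$ is at most $C(m^{3/2}/N+m^{1/2}/\ell)$. If
$b\ne0$, $\dot\rho_\pm$ exist and $\psi(u)\neq0$, this distance tends to zero
if and only if $m=o(\min\{N^{2/3},\ell^2\})$.
\end{cor}

All limits are proved along an arbitrary sequence of initial configurations,
which gives the uniformity.

\section{Simple exclusion: correlation functions}\label{s3}

We use diffusive time $s$ and the generator $L_{a(s)}$, where $a_\pm$ take
values in $[\eps,1-\eps]$ and are $\gamma$-Lipschitz, with $\gamma\le1$. In
Sections \ref{s3} and \ref{s4} the constants $C,c$ depend only on $\eps$. Let
$\mu_s,\rho_s,v_s$ be the law, its profile and its centered correlations, and
let $\bar\rho_s$ be the linear profile for $a(s)$. The symbols
$\bar\mu,\bar\rho,\bar v,b$ refer to $a(S)$, where $S$ is the final time. The
setting of Section \ref{s2} is $a_\pm(s)=\rho_\pm(\min\{s/\ell,t\})$,
$S=\ell t$ and $\gamma=O(1/\ell)$.

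We write $z'=z+1$ and $B+z=B\cup\{z\}$. In sums over $(z,B)$ the set $B$ avoids
$z$ and $z'$.

\subsection{The density}
Let $\Delta h(x)=n^2[h(x+1)+h(x-1)-2h(x)]$, with the convention
$h(\pm(N+1))=-h(\pm N)$. We identify $h$ with its piecewise linear
interpolation on $[0,1]$ that vanishes at $0$ and $1$, and put
$\|h\|_*=\|h'\|_\infty\ge\|h\|_\infty$. The eigenfunctions of $\Delta$ are
$\sin(j\pi u_x)$, $1\le j\le n$, with eigenvalues
$-4n^2\sin^2(j\pi/2n)\le-4j^2$. Expanding in them and using Cauchy--Schwarz,
\begin{equation}\label{heat}
\|e^{r\Delta}h\|_*\le Cr^{-3/4}e^{-2r}\|h\|_\infty,\qquad
e^{\Delta/2}(x,y)\le C/n .
\end{equation}
Since $\partial_s\rho_s=\Delta(\rho_s-\bar\rho_s)$,
\begin{equation}\label{duh}
\rho_s-\bar\rho_s=e^{s\Delta}(\eta_0-\bar\rho_0)
-\int_0^se^{r\Delta}\partial_s\bar\rho_{s-r}\,dr .
\end{equation}
Therefore, with $d_z=\rho_s(z')-\rho_s(z)$,
\begin{equation}\label{prof}
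\|\rho_s-\bar\rho_s\|_*\le C(e^{-2s}+\gamma),\qquad |d_z|\le C/n
\qquad(s\ge\tfrac12).
\end{equation}
By the maximum principle both $\rho_s$ and $1-\rho_s$ are at least
$\eps(1-e^{s\Delta}1)$. So $\rho_s\in[\eps/2,1-\eps/2]$ for $s\ge s_1$, where
$s_1\ge1$ is a constant.

In the setting of Theorem \ref{T2} we have
\begin{equation}\label{lag}
\ell\|\rho_S-\bar\rho\|_*\le C,\qquad
\ell(\rho_S-\bar\rho)\to-\psi\quad\text{uniformly}.
\end{equation}
Indeed, $\ell(\bar\rho_S-\bar\rho_{S-r})$ is bounded by $Cr$ and converges to
$r\partial_t\bar\rho$. An integration by parts in \eqref{duh} then gives the
convergence of each sine coefficient, and Arzel\`a--Ascoli concludes.

\subsection{The hierarchy}
For an array $v=(v(A))_{A\subset\Lambda_N}$ define
\begin{align*}
\cL v(A)&=n^2\sum_z[v(A^{z,z'})-v(A)]-2n^2|A\cap\{-N,N\}|\,v(A),\\
\cH_dv(A)&=\cL v(A)+n^2\sum_{(z,B):\,A=B+z+z'}
\big\{2d_z[v(B+z)-v(B+z')]-d_z^2v(B)\big\}.
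\end{align*}
The array $A\mapsto(\eta-\rho_s)_A$ satisfies, pointwise in $\eta$,
\begin{equation}\label{hier}
(\partial_s+L_{a(s)})(\eta-\rho_s)_A=\cH_d(\eta-\rho_s)_\cdot(A).
\end{equation}
To check this, put $\bar\eta=\eta-\rho_s$ and group each bond with its
contribution to $\partial_s\rho_s$. If only $z$ is in $A$, the factor
$\bar\eta_z$ gives $\bar\eta_{z'}-\bar\eta_z$. If both sites are in $A$, the
factor $\bar\eta_z\bar\eta_{z'}$ gives $2d_z(\bar\eta_z-\bar\eta_{z'})-d_z^2$.
The reservoirs are treated in the same way. In particular
$\partial_sv_s=\cH_dv_s$.

\begin{prop}\label{point}
For $s\ge1$ and $|A|=k\ge1$ we have $|v_s(A)|\le(Ck/n)^{k/2}$. Consequently,
for every $B\subset\Lambda_N$,
\begin{equation}\label{crude}
\sum_{A\subset B,\,|A|=k}v_s(A)^2\le(C|B|/n)^k .
\end{equation}
\end{prop}

\begin{proof}
A probability measure is strongly Rayleigh if its generating polynomial
$E\prod_xw_x^{\eta_x}$ has no zero with all $\operatorname{Im}w_x>0$. This
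class is closed, contains the point masses, and is stable under taking
marginals. It is preserved by symmetric exclusion with creation and
annihilation at constant rates \cite{BBL,W}. Approximating $a$ by step
functions, we see that $\mu_s$ and $\bar\mu$ belong to it.

For non-real $\zeta$, the numbers $w_x=1+(\zeta-\rho_s(x))^{-1}$ lie in one
open half-plane, upper or lower. Hence
\[
\mu_s\Big[\prod_{x\in A}(\zeta+\bar\eta_x)\Big]=\prod_{i=1}^k(\zeta+r_i)
\qquad\text{with all $r_i$ real}.
\]
Comparing coefficients, $\sum r_i=0$,
$\sum r_i^2=-2\sum_{\{x,y\}\subset A}v_s(\{x,y\})$ and $\prod r_i=v_s(A)$.
The case $k=2$ shows that pair correlations are nonpositive. The
arithmetic-geometric mean inequality gives
\[
|v_s(A)|\le\Big(\frac2k\sum_{\{x,y\}\subset A}|v_s(\{x,y\})|\Big)^{k/2}.
\]
So it suffices to treat $k=2$.

On pairs, $\partial_sv_s=\cL v_s-n^2d^2\mathbf 1_{\rm adj}$, where
$\mathbf 1_{\rm adj}$ is the indicator of adjacent pairs. We apply Duhamel's
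formula on $[s-\frac12,s]$. The kernel $e^{\cL/2}(A,\{x,y\})$ is the
probability that the process with empty reservoirs, started from the pair $A$,
occupies $x$ and $y$ at time $\frac12$. By negative correlation and
\eqref{heat} it is at most $C/n^2$. Also
$\sum_{\{x,y\}}|v_{s-1/2}(\{x,y\})|\le n/8$, because the number of particles
has nonnegative variance. So the initial term is at most $C/n$. Finally
$G(u_x,u_y)$ satisfies $\cL G=-(n-1)\mathbf 1_{\rm adj}$, so by \eqref{prof}
the source contributes at most $CG/(n-1)$. The bound \eqref{crude} follows from
$k^k\le e^kk!$.
\end{proof}

For $h\in C[0,1]$ let $W_k^h(u_1,\dots,u_k)$ be the sum, over all partitions of
$\{1,\dots,k\}$ into singletons and pairs, of the product of a weight $h(u_i)$
for each singleton and a weight $-K(u_i,u_j)$ for each pair.

\begin{prop}\label{wick}
For fixed $k$,
$\ \max_{|A|=k}\big|n^{k/2}\bar v(A)/\sqrt{\bar\chi_A}-W_k^0((u_x)_{x\in A})\big|\to0$.
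\end{prop}

\begin{proof}
The equation $\cH_{b/n}\bar v=0$ determines $\bar v$ degree by degree. So
$\bar v(A)=b^{|A|}v^*(A)$, where $v^*$ corresponds to $a=(0,1)$. Let
$u_1<\dots<u_k$ be the positions of the sites of $A$. For $a=(0,1)$ the
stationary moments are known explicitly (cf.\ \cite{DLS}):
\[
E[\eta_A]=M(u_1,\dots,u_k):=\prod_{i=1}^k\frac{nu_i-i+1}{n-i+1}.
\]
We recall why. Since $M$ is affine in each variable, its increments under the
two moves of one particle cancel. Two blocked moves also cancel, because
$\partial_iM=\partial_{i+1}M$ when $u_{i+1}=u_i+1/n$. The reservoir terms equal
the increments of the moves out of $\Lambda_N$, because $M=0$ at $u_1=0$ and
the last factor is $1$ at $u_k=1$. So $M$ solves the stationary moment
equations, whose solution is unique.

It follows that $v^*(A)=(T_{u_1}\cdots T_{u_k}1)(0)$, where
\[
T_u\phi(j)=u[\phi(j+1)-\phi(j)]-(1-u)\frac j{n-j}\phi(j+1).
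\]
Expand in powers of $1/n$ and give the monomial $j^pn^{-q}$ the weight $2q-p$.
Then $T_u$ raises the weight by at least one, and the part raising it by
exactly one is $u\partial_j-(1-u)j/n$. At $j=0$ we get, uniformly,
\[
n^{k/2}v^*(A)=\prod_{i=1}^k\big(u_i\partial_j-(1-u_i)j\big)1\,\Big|_{j=0}+o(1).
\]
Each $\partial_j$ must act on a factor $j$ to its right. So the main term is
the sum over pairings of $\prod(-G(u_i,u_{i'}))$.
\end{proof}

\section{Simple exclusion: $L^2$ method}\label{s4}

The bound \eqref{crude} cannot be summed over $k$ when $B=\Lambda_N$. The next
proposition is our main estimate.

\begin{prop}\label{main}
There is $\theta_*>1$, depending only on $\eps$, such that for $\gamma\le c$
and $S\ge C$,
\[
\sum_A\theta_*^{2|A|}\frac{\bar v(A)^2}{\bar\chi_A}\le C,\qquad
\sum_A\theta_*^{2|A|}\frac{(v_S(A)-\bar v(A))^2}{\bar\chi_A}
\le C(\gamma^2+e^{-cS}).
\]
\end{prop}

In the two lemmas below, $\nu=\nu_\rho$ for any profile
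$\rho\in[\eps/4,1-\eps/4]$ with increments $|d_z|\le C/n$, and $\|\cdot\|$ is
the norm of $L^2(\nu)$. Put $\omega_x=(\eta_x-\rho(x))/\chi_x$, so that
$\nu[\omega_xF]=\nu[D_xF]$. Every function can be written as
$F=\sum_Av(A)\omega_A$, and then $\|F\|^2=\sum_Av(A)^2/\chi_A$. Define
\begin{gather*}
\cE(F)=n^2\sum_z\|\nabla_zF\|^2+n^2\sum_\pm\|D_{\pm N}F\|^2,\qquad
\cN(F)=\sum_x\|D_xF\|^2\asymp\sum_A|A|\frac{v(A)^2}{\chi_A},\\
\cE_0(F)=n^2\sum_{z,B}\frac{(v(B+z)-v(B+z'))^2}{\chi_B}.
\end{gather*}
Let $\partial_zF$ be the value of $F$ at $(\eta_z,\eta_{z'})=(1,0)$ minus its
value at $(0,1)$. Then $\|\partial_zF\|\asymp\|\nabla_zF\|$, and a direct
computation gives
\begin{equation}\label{ibp}
\nu[\partial_zF]=\nu[(\omega_z-\omega_{z'}-d_z\omega_z\omega_{z'})F].
\end{equation}

\begin{lem}\label{ineq}
We have $\cN(F)+\cE_0(F)\le C\cE(F)$ and
\begin{equation}\label{trace}
\sum_{z,B}\frac{v(B+z+z')^2}{(|B|+2)\chi_B}\le\frac Cn\cE(F).
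\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ exchange $\eta_x$ and $\eta_{x+1}$. Then
$D_xF=(D_{x+1}F)\circ\tau-D_x\nabla_xF$, and composition with $\tau$ has norm
at most $1+C/n$. Iterating up to the right boundary,
\begin{equation}\label{flip}
\|D_xF\|^2\le Cn\Big(\sum_{y\ge x}\|\nabla_yF\|^2+\|D_NF\|^2\Big).
\end{equation}
Summing over $x$ gives $\cN\le C\cE$. Next,
\[
\partial_zF=\sum_B\Big[\frac{v(B+z)}{\chi_z}-\frac{v(B+z')}{\chi_{z'}}
-d_z\frac{v(B+z+z')}{\chi_z\chi_{z'}}\Big]\omega_B .
\]
Since $d_z$ and $\chi_z-\chi_{z'}$ are $O(1/n)$, we get
$\cE(F)\asymp\cE_0(F)+\cN(F)+n^2\sum_\pm\|D_{\pm N}F\|^2$. The right side is
additive over degrees. So $\sum_k\cE(F_k)\le C\cE(F)$, where $F_k$ is the part
of $F$ with $|A|=k$.

Apply \eqref{flip} to $D_zF_k$ with $x=z'$. The operator $D_z$ commutes with
all the operators on the right side. Moreover $\cN(P)\le Ck\|P\|^2$ for a
polynomial $P$ of degree at most $k$. Summing over $z$, we get
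$\sum_z\|D_{z'}D_zF_k\|^2\le Ck\,\cE(F_k)/n$. Divide by $k$ and sum over $k$.
\end{proof}

The next lemma uses the sign of the coefficients. This is what allows an
arbitrary density gradient.

\begin{lem}\label{pot}
If $0\le w_z\le1$ and $0<\delta\le1$, then
\[
-\nu\Big[\sum_zw_z\omega_z\omega_{z'}F^2\Big]
\le C\delta\,\cE(F)+C\delta^{-1}\|F\|^2 .
\]
\end{lem}

\begin{proof}
The claim is trivial if $\delta n\le2$. Otherwise let $m=\lceil\delta n\rceil$
and partition $\Lambda_N$ into at most $\delta^{-1}$ intervals $I$ with
$m\le|I|\le2m$. Bonds joining two intervals contribute at most
$C\delta^{-1}\|F\|^2$. Fix $I$ and put
\[
M_I=\|F\|^2+\sum_{x\in I}\|D_xF\|^2+n^2\sum_{z,z'\in I}\|\nabla_zF\|^2,\qquad
U(x,y)=\nu[\omega_x\omega_yF^2].
\]
Let $Y=\sum_{x\in I}\kappa_x\omega_x$ with $\sum\kappa_x^2\le1$. We have
$\|YF\|^2=\sum\kappa_x\nu[D_x(YF^2)]$. With subscripts giving the value of
$\eta_x$,
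\[
D_x(YF^2)=(D_xF)(Y_1F_1+Y_0F_0)+\kappa_x\chi_x^{-1}F_0F_1 .
\]
Hence $\|YF\|^2\le C\sqrt{M_I}\|YF\|+C\|F\|^2$, and so $\|YF\|^2\le CM_I$.

If $\kappa_z=\kappa_{z'}=0$, then \eqref{ibp} gives
\begin{align*}
\nu[Y(\omega_z-\omega_{z'})F^2]
&=\nu[Y\partial_z(F^2)]+d_z\nu[Y\omega_{z'}D_z(F^2)]\\
&\le C\sqrt{M_I}\,\big(\|\nabla_zF\|+n^{-1}\|D_zF\|\big).
\end{align*}
Take the supremum over $\kappa$, square, and sum over $z$. We obtain
\[
\sum_{x\in I}\cD_x\le\frac{CM_I^2}{n^2},\qquad
\cD_x:=\sum_{z,z'\in I\setminus\{x\}}(U(x,z)-U(x,z'))^2 .
\]

Let $O_x$ be the oscillation of $U(x,\cdot)$ on $I\setminus\{x\}$. By symmetry
of $U$, the jump $U(x,x-1)-U(x,x+1)$ is the sum of one increment appearing in
$\cD_{x-1}$ and one appearing in $\cD_{x+1}$. So
$O_x^2\le Cm(\cD_{x-1}+\cD_x+\cD_{x+1})$, terms outside $I$ being omitted, and
$\sum_xO_x\le CM_Im/n$. Symmetry also gives $|U(z,z')-U(x,y)|\le O_z+O_x$ for
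$x\neq y$. If $\bar U$ is the average of $U$ over distinct pairs of $I$, it
follows that
\[
\sum_{z,z'\in I}|U(z,z')-\bar U|\le C\delta M_I .
\]
Finally
$\sum_{x\ne y}\omega_x\omega_y=(\sum\omega_x)^2-\sum\omega_x^2\ge-Cm$, so
$\bar U\ge-C\|F\|^2/m$. Therefore
$-\sum_{z,z'\in I}w_zU(z,z')\le C\|F\|^2+C\delta M_I$. Sum over $I$ and use
Lemma \ref{ineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1: a differential inequality.}
We have $\nu_{\rho+h}=\nu_\rho\prod_x(1+h_x\omega_x)$. Since exchanges and
resamplings map product measures to product measures, this gives, for any
profile $\rho$,
\begin{equation}\label{nuL}
\nu_\rho L_{a(s)}=\nu_\rho\Big(\sum_x\Delta(\rho-\bar\rho_s)(x)\,\omega_x+V\Big),
\qquad V=-n^2\sum_zd_z^2\omega_z\omega_{z'} .
\end{equation}
In particular $\nu L-\partial_s\nu=V\nu$ for $\nu=\nu_{\rho_s}$ and
$L=L_{a(s)}$.

Let $v$ be any array with $\partial_sv=\cH_dv+R$, and let
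$F=\sum v(A)\omega_A$. By \eqref{hier}, the signed measure $F\nu$ satisfies
$\partial_s(F\nu)=(F\nu)L+\nu\sum R(A)\omega_A$. Hence
\begin{equation}\label{energy}
\partial_s\|F\|^2=-\nu[LF^2-2FLF]+\nu[VF^2]+2\sum_A\frac{v(A)R(A)}{\chi_A}.
\end{equation}
The first term on the right is at most $-c\,\cE(F)$.

Now let $0<\theta\le\theta_1:=1+\eps/2$, and put
$\rho^\theta=\frac12+\theta(\rho-\frac12)$. For $s\ge s_1$, both
$\rho_s^\theta$ and $a^\theta(s)$ lie in $[\eps/4,1-\eps/4]$, and
$\rho^\theta_s$ solves the density equation with reservoirs $a^\theta$. The
array $\theta^{|A|}v(A)$ solves the hierarchy with $\theta d$ in place of $d$
and source $\theta^{|A|}R(A)$. Let $\chi^\theta=\rho_s^\theta(1-\rho_s^\theta)$
and
\[
\langle v,R\rangle_\theta=\sum_A\theta^{2|A|}\frac{v(A)R(A)}{\chi_A^\theta},
\qquad y_\theta(s)=\langle v,v\rangle_\theta .
\]
Let $\cE$ and $\cN$ stand for the forms of $\sum\theta^{|A|}v(A)\omega_A$, all
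computed for the profile $\rho_s^\theta$. Apply \eqref{energy} to the scaled
system, and Lemma \ref{pot} with a small fixed $\delta$. This gives $c_0>0$
such that, for all $\theta\le\theta_1$ and $s\ge s_1$,
\begin{equation}\label{master}
\partial_sy_\theta\le-2c_0\cE+C\theta^2y_\theta+2\langle v,R\rangle_\theta,
\qquad \partial_\theta y_\theta=\frac{\cN}{2\theta}.
\end{equation}
The second identity follows from
$\partial_\theta\log(\theta^2/\chi_x^\theta)=1/(2\theta\chi^\theta_x)$.

Since $\cE\ge c\cN$, and $\cN$ weighs degree $k$ by at least $k$, for every
constant $C$ there are $k_0$ and $C'$ with
\begin{equation}\label{split}
-c_0\cE+Cy_\theta\le-y_\theta+C'\sum_{|A|\le k_0}v(A)^2 .
\end{equation}

\emph{Step 2: a uniform bound.}
Take $v=v_s$ and $R=0$. By \eqref{crude} there is a small constant $\theta_0$
with $y_{\theta_0}(s_1)\le2$. Let
$\theta(s)=\min\{\theta_1,\theta_0e^{c_1(s-s_1)}\}$, where $c_1$ is so small
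that $c_1\cN/2\le c_0\cE$. By \eqref{master}, \eqref{split} and \eqref{crude},
the function $y(s)=y_{\theta(s)}(s)$ satisfies $y'\le-y+C$. So
$y_{\theta_1}(s)\le C$ for all $s$ larger than a constant $s_2$.

Taking constant reservoirs and letting $s\to\infty$ gives the same bound for
$\bar v$, with the profile $\bar\rho$. Apply \eqref{master} to this stationary
solution: its form $\cE$ is bounded too. By Lemma \ref{ineq},
\begin{equation}\label{stat}
\sum_A\theta_1^{2|A|}\frac{\bar v(A)^2}{\bar\chi_A^{\theta_1}}
+n^2\sum_{z,B}\theta_1^{2|B|}
\frac{(\bar v(B+z)-\bar v(B+z'))^2}{\bar\chi_B^{\theta_1}}\le C .
\end{equation}
As $\bar\chi^{\theta_1}\le\bar\chi$, the first assertion follows for any
$\theta_*\le\theta_1$.

\emph{Step 3: the difference.}
Let $S'=\min\{S/2,\gamma^{-1/2}\}$, $s\in[S-S',S]$ and $\bar d=b/n$. By
\eqref{prof},
\[
\delta_s:=\|\rho_s-\bar\rho\|_\infty+n\max_z|d_z-\bar d|
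\le C\big(e^{-S}+\gamma(1+S-s)\big).
\]
For $S$ large and $\gamma$ small, we have $s\ge s_2$ and $\delta_s$ is as small
as we wish. Then, for all $\theta\le\theta_2:=\sqrt{\theta_1}$,
\begin{equation}\label{weights}
(|B|+2)\,\theta^{2|B|}/\chi_B^\theta\le C\,\theta_1^{2|B|}/\bar\chi_B^{\theta_1}.
\end{equation}
Now take $v=v_s-\bar v$. It solves $\partial_sv=\cH_dv+R$, with
$R(A)=\sum_{A=B+z+z'}R_z(B)$ and
\[
R_z(B)=n^2(d_z-\bar d)\big\{2[\bar v(B+z)-\bar v(B+z')]
-(d_z+\bar d)\bar v(B)\big\}.
\]
By \eqref{stat} and \eqref{weights},
\[
\sum_{z,B}(|B|+2)\theta^{2|B|}R_z(B)^2/\chi_B^\theta\le Cn\delta_s^2 .
\]
Cauchy--Schwarz and \eqref{trace} give
$|\langle v,R\rangle_\theta|\le C\delta_s\sqrt\cE$. So, for
$\theta\le\theta_2$,
\[
\partial_sy_\theta\le-c_0\cE+C\theta^2y_\theta+C\delta_s^2,\qquad
y_\theta(S-S')\le C,
\]
where the initial bound comes from Step 2 and \eqref{weights}.

Since $v(\emptyset)=0$, we have $\cE\ge cy_\theta$. For a small constant
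$\theta_3$ the term $C\theta_3^2y_{\theta_3}$ is therefore absorbed, and
Gronwall's lemma gives
\[
y_{\theta_3}(s)\le Ce(s),\qquad e(s):=e^{-c(s-S+S')}+\gamma^2(1+S-s)^2 .
\]
This controls the low degrees in \eqref{split}, so
$\partial_sy_{\theta_2}\le-y_{\theta_2}+Ce(s)$. Hence
\[
y_{\theta_2}(S)\le C(e^{-cS'}+\gamma^2)\le C(e^{-cS/2}+\gamma^2).
\]
Since $\chi^{\theta_2}_x\le(1+C\delta_S)\bar\chi_x$, we may take
$\theta_*=\theta_1^{1/4}$.
\end{proof}

\section{Gaussian limit}\label{s5}

Let $X$ be white noise on $[0,1]$, with law $P$ and multiple Wiener integrals
$I_k$. Let $(\lambda_j,e_j)$ be the eigenvalues and eigenfunctions of $K$. For
$h\in C[0,1]$ put
\[
\cG_h=\frac1{\sqrt{\det(1-K)}}\exp\Big\{-\frac12\sum_j
\frac{\lambda_jX(e_j)^2}{1-\lambda_j}+X((1-K)^{-1}h)
-\frac12\langle h,(1-K)^{-1}h\rangle\Big\}.
\]
Under $\cG_hdP$ the field $X$ is Gaussian with mean $h$ and covariance $1-K$.
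Thus
$E[\cG_he^{X(p)-\|p\|^2/2}]=e^{\langle h,p\rangle-\langle p,Kp\rangle/2}$, and
expanding in $p$ gives $\cG_h=\sum_kI_k(W_k^h)/k!$ in $L^2(P)$.

We use the standard invariance principle for multilinear polynomials
(cf.\ \cite{MOO}), in the following form. Let $\xi_x$ be independent, centered
and uniformly bounded, with variance one. Suppose that there are continuous
symmetric kernels $W_k$ with
\[
\sum_{|A|=k}\big(c_N(A)-n^{-k/2}W_k((u_x)_{x\in A})\big)^2\to0
\ \text{ for each $k$},\qquad
\lim_{k\to\infty}\limsup_N\sum_{|A|>k}c_N(A)^2=0 .
\]
Then $\sum c_N(A)\xi_A$ converges in law to $\sum I_k(W_k)/k!$, jointly for
finitely many such sums. Second moments converge, so the squares are uniformly
integrable. (Approximating $W_k$ by step functions that vanish on the diagonal
cells reduces this to the central limit theorem.)

\begin{proof}[Proof of Theorem \ref{T1}]
The bound \eqref{T1a} follows from Proposition \ref{main}. We have
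$d\mu/d\nu_\rho=\sum_Av(A)\chi_A^{-1/2}\xi_A$ and
$\|\rho-\bar\rho\|_\infty\to0$. By Propositions \ref{wick} and \ref{main}, the
invariance principle applies with $W_k=W_k^0$. The tail condition holds because
$\theta_*>1$. So $d\mu/d\nu_\rho$ converges in law to $\cG_0$.

Jointly with it, $Q=n^{-1}\sum_{x,y}J(u_x,u_y)\xi_x\xi_y$ converges to
\[
I_2(J)+\tr J=\sum_j\frac{\lambda_j}{1-\lambda_j}X(e_j)^2,
\]
where the diagonal terms are handled by the law of large numbers and Mercer's
theorem. So the difference in \eqref{T1b} tends to zero in probability. Its
square is uniformly integrable, since $Q\ge0$.
\end{proof}

We now compare $f=d\mu_S/d\nu_{\bar\rho}$ with
$\bar f=d\bar\mu/d\nu_{\bar\rho}$.

\begin{prop}\label{shift}
Let $a(S)$ be fixed, and let $\gamma\to0$, $S\to\infty$ and
$\sigma_N\to\sigma\in[0,\infty)$, with $\gamma^2+e^{-cS}=o(\sigma_N^2)$, where
$c$ is as in Proposition \ref{main}. Suppose that, uniformly in $x$,
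\[
\rho_S(x)-\bar\rho(u_x)=\sigma_Nn^{-1/2}\big(\phi(u_x)+o(1)\big),
\qquad \phi\in C[0,1].
\]
Put $h=\phi/\sqrt{\bar\chi}$. Then, under $\nu_{\bar\rho}$,
\[
\Big(\bar f,\frac{f-\bar f}{\sigma_N}\Big)\Longrightarrow
\Big(\cG_0,\frac{\cG_{\sigma h}-\cG_0}\sigma\Big),
\]
with uniformly integrable squares. For $\sigma=0$ the last entry means
$\cG_0X((1-K)^{-1}h)$. If $\phi\ne0$, then
\[
\|\mu_S-\bar\mu\|_\TV\sim
2\Phi\big(\tfrac12\sigma_N\langle\phi,\cC^{-1}\phi\rangle^{1/2}\big)-1 .
\]
\end{prop}

\begin{proof}
Put $\hat v(A)=v_S(A)/\sqrt{\bar\chi_A}$ and
$\hat h=(\rho_S-\bar\rho)/\sqrt{\bar\chi}$. In the orthonormal basis
$((\eta-\bar\rho)/\sqrt{\bar\chi})_A$, the coefficient of $f$ at $A$ is
$\sum_{B\subset A}\hat v(A\setminus B)\hat h_B$. Let $f_{k,j}$ collect the
terms with $|B|=j$ and $|A\setminus B|=k$. By Proposition \ref{main},
$\|\sum_kf_{k,0}-\bar f\|=o(\sigma_N)$. By Cauchy--Schwarz,
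\[
\|f_{k,j}\|^2\le\binom{k+j}j\frac{(\sum_x\hat h_x^2)^j}{j!}
\sum_{|A|=k}\hat v(A)^2\le C\theta_*^{-k}\frac{(C\sigma_N)^{2j}}{j!},
\]
where we used $\binom{k+j}j\le\theta_*^k(1-1/\theta_*)^{-j}$. So
$\sum_{k\ge0,j\ge1}\|f_{k,j}\|/\sigma_N$ converges uniformly in $N$.

By Propositions \ref{wick} and \ref{main}, the limiting kernel of
$f_{k,j}/\sigma_N$, $j\ge1$, is $\sigma^{j-1}$ times the part of $W_{k+j}^h$
with $j$ singletons. The invariance principle gives the first claim.

For the second, put
$\fm_\phi^2=\langle h,(1-K)^{-1}h\rangle=\langle\phi,\cC^{-1}\phi\rangle$. Then
$\frac12E|\cG_{\sigma h}-\cG_0|=2\Phi(\sigma\fm_\phi/2)-1$, and
$\frac12E|\cG_0X((1-K)^{-1}h)|=\fm_\phi/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of \eqref{T2a}]
Passing to subsequences, we may assume $\sigma_N\to\sigma\in[0,\infty]$. If
$\sigma<\infty$, apply Proposition \ref{shift} with $\phi=-\psi$, using
\eqref{lag} and $\gamma^2+e^{-cS}\le C\sigma_N^2/n$.

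If $\sigma=\infty$, let $p=-\cC^{-1}\psi$. Since $\bar\chi p=-\psi+b^2Gp$, the
function $p$ is smooth and vanishes at $0$ and $1$. Put
$Y=\sum_xp(u_x)(\eta_x-\bar\rho(u_x))$. By \eqref{lag} and Propositions
\ref{point} and \ref{wick},
\begin{equation}\label{Y}
\bar\mu[Y]=0,\qquad \mu[Y]\sim\frac n\ell\fm^2,\qquad
\Var_{\bar\mu}Y\sim n\fm^2,\qquad \Var_\mu Y\le Cn .
\end{equation}
Chebyshev's inequality gives $\|\mu-\bar\mu\|_\TV\ge1-C/\sigma_N^2$.
\end{proof}

\section{Relative entropy}\label{s6}

We prove the remaining assertions of Theorem \ref{T2}. Again we may assume
$\sigma_N\to\sigma\in[0,\infty]$.

\subsection{The general bound and the case $\sigma<\infty$}
Realize $L_{a(s)}$ with Poisson clocks, which exchange neighbors at rate $n^2$
and resample each boundary site at rate $2n^2$. Extend the clocks to negative
times. Trace site $x$ back from time $S$ to its last resampling, at time
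$S-\tau_x$. By \eqref{heat}, $P(\tau_x>r)=e^{r\Delta}1(x)\le Ce^{-2r}$.

Given the clocks, $\mu$ and $\bar\mu$ become product measures, with parameters
$p_x$ and $\bar p_x$. Here $\bar p_x$ is the value at time $S$ of the reservoir
reached, and $p_x$ is its value at time $S-\tau_x$, or a value of $\eta_0$ if
$\tau_x>S$. In both cases $|p_x-\bar p_x|\le C\tau_x/\ell$. Hence
$\Sigma^2=\sum_x(p_x-\bar p_x)^2$ satisfies $E\Sigma^4\le C\sigma_N^4$.

Given the clocks, draw $\eta$ from $\nu_{\bar p}$ and let
$Z=\nu_p(\eta)/\nu_{\bar p}(\eta)$. Then $d\mu/d\bar\mu=E[Z|\eta]$. Put
$\Theta(z)=z\log z-z+1\le(z-1)^2$. We have
$E[\Theta(Z)|\text{clocks}]\le C\Sigma^2$, so Jensen's inequality gives
$H(\mu|\bar\mu)\le C\sigma_N^2$ at every $t$.

For Bernoulli variables with parameters in $[\eps,1-\eps]$, hypercontractivity
reads $\|\sum c(A)\xi_A\|_4^2\le\sum C^{|A|}c(A)^2$ (see \cite{MOO}). It gives
$E[(Z-1)^4|\text{clocks}]\le C_R\Sigma^4$ on $\{\Sigma\le R\}$. The function
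$(\Theta-M\sigma_N^2)_+$ is convex, so
\begin{align*}
\bar\mu\Big[\Big(\sigma_N^{-2}\Theta\Big(\frac{d\mu}{d\bar\mu}\Big)-M\Big)_+\Big]
&\le\frac{CE[\Sigma^2;\Sigma>R]}{\sigma_N^2}
+\frac{E[(Z-1)^4;\Sigma\le R]}{M\sigma_N^4}\\
&\le\frac{C\sigma_N^2}{R^2}+\frac{C_R}M .
\end{align*}
If $\sigma<\infty$, this shows that $\sigma_N^{-2}\Theta(f/\bar f)$ is
uniformly integrable under $\bar\mu$. Let $h=-\psi/\sqrt{\bar\chi}$. By
Proposition \ref{shift} and $\cG_0>0$, the law of this variable under $\bar\mu$
converges to the law under $\cG_0dP$ of
$\sigma^{-2}\Theta(\cG_{\sigma h}/\cG_0)$, or of $\frac12X((1-K)^{-1}h)^2$ if
$\sigma=0$. In both cases the mean is $\fm^2/2$, which proves \eqref{T2b}.

\subsection{The case $\sigma=\infty$: lower bound}
The homogenization of the generating polynomial of a strongly Rayleigh measure
has no zero with all variables in the upper half-plane
\cite[Theorem 4.5]{BBL}. Multiplying all variables by $i$, we see that the
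generating polynomial has no zero with all $\operatorname{Re}w_x>0$.

Thus $\Gamma(\zeta)=\log\bar\mu[e^{\zeta Y}]$ is analytic in a disc around $0$
that does not depend on $N$, and $\operatorname{Re}\Gamma\le Cn$ there. The
Borel--Carath\'eodory inequality gives
$\Gamma(\zeta)=\frac12\zeta^2\Var_{\bar\mu}Y+O(n|\zeta|^3)$. By \eqref{Y},
\[
H(\mu|\bar\mu)\ge\ell^{-1}\mu[Y]-\Gamma(\ell^{-1})
=\sigma_N^2\big(\fm^2/2+o(1)\big).
\]

\subsection{The case $\sigma=\infty$: upper bound}
Fix $M$ large, and let $\mathcal Q$ be the set of functions $q$ on $[0,1]$ with
$q(0)=q(1)=0$ and $\|q'\|_\infty\le M$. For $q\in\mathcal Q$ put
\[
\nu=\nu_{\bar\rho+q/\ell},\qquad \phi_q=\log\frac{d\nu}{d\bar\mu},\qquad
\varphi_q(x)=\ell\,\nu[D_x\phi_q],\qquad
\cF(q)=\sigma_N^{-2}H(\nu|\bar\mu).
\]
We interpolate $\varphi_q$ as in Section \ref{s3}. The derivative of $\cF$ at
$q$ in a direction $\dot q$ is $n^{-1}\sum_x\dot q(u_x)\varphi_q(x)$.

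\begin{lem}\label{HJ}
Uniformly in $q\in\mathcal Q$,
\[
\Var_\nu\phi_q\le C(1+\sigma_N^2\|q'\|_2^2),\qquad \|\varphi_q'\|_2\le C,\qquad
\int_0^1\bar\chi(\varphi_q')^2\le\int_0^1q'\varphi_q'+o(1).
\]
\end{lem}

\begin{proof}
Drop the index $q$ and let $L=L_{a(S)}$. By stationarity,
$\nu[e^{-\phi}Le^\phi]=\bar\mu[Le^\phi]=0$. So $\cI:=-\nu[L\phi]$ is the
$\nu$-expectation of the sum, over all jumps, of the rate times $\Psi$ of the
increment of $\phi$, where $\Psi(y)=e^y-1-y\ge0$. Pair each jump with its
reverse and use $\Psi(y)+\Psi(-y)\ge y^2$. This gives
\begin{equation}\label{diss}
\cI\ge(1-o(1))\,n^2\Big[\sum_z\bar\chi_z\|\partial_z\phi\|^2
+2\sum_\pm\bar\chi_{\pm N}\|D_{\pm N}\phi\|^2\Big]\ge c\,\cE(\phi).
\end{equation}
Let $\beta_z=\nu[\omega_z\omega_{z'}\phi]$. The terms $B=\emptyset$ of
\eqref{trace} give $\sum\beta_z^2\le C\cI/n$. By \eqref{ibp},
$\nu[\partial_z\phi]=(\varphi(z)-\varphi(z'))/\ell-d_z\beta_z$. So Jensen's
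inequality in \eqref{diss} yields
\[
\sigma_N^2\int\bar\chi(\varphi')^2\le(1+o(1))\,\cI .
\]
On the other hand, \eqref{nuL} and a summation by parts give
\[
\cI=\sigma_N^2\int q'\varphi'-\nu[V\phi],\qquad
|\nu[V\phi]|\le C\sum_z|\beta_z|\le C\sqrt\cI .
\]
The last two displays imply $\sqrt\cI\le C(1+\sigma_N\|q'\|_2)$. The three
claims follow, since $\Var_\nu\phi\le C\cN(\phi)\le C\cI$ and
$\sigma_N\to\infty$.
\end{proof}

By the lemma, $\cF$ is Lipschitz on $\mathcal Q$ for the supremum norm,
uniformly in $N$. Also $\cF(0)\to0$, because
\[
0\le H(\bar\mu|\nu_{\bar\rho})=-\nu_{\bar\rho}[\bar f\phi_0]
\le-H(\nu_{\bar\rho}|\bar\mu)+\|\bar f\|(\Var\phi_0)^{1/2}
\le-H(\nu_{\bar\rho}|\bar\mu)+C .
\]

Let $p_r$, $r\ge0$, solve $\partial_rp_r=p_r''$ with Dirichlet conditions and
$p_0=p=-\cC^{-1}\psi$. Put $q_r=\cC p_r$, so that $q_0=-\psi$ and $q_r\to0$
uniformly as $r\to\infty$. The maximum principle gives
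$\|p_r''\|_\infty\le\|p''\|_\infty$, so $q_r\in\mathcal Q$ if $M$ is large.
From $\bar\chi''=-2b^2$ we get
\[
\partial_rq_r+q_r''=2(\bar\chi p_r')',\qquad
\frac d{dr}\,\frac12\langle p_r,\cC p_r\rangle=-\int\bar\chi(p_r')^2 .
\]
Write $\varphi=\varphi_{q_r}$. For each $r>0$, Lemma \ref{HJ} gives
\begin{align*}
-\frac d{dr}\cF(q_r)&=-\int q_r'\varphi'+2\int\bar\chi p_r'\varphi'+o(1)\\
&\le\int\bar\chi\big(2p_r'\varphi'-(\varphi')^2\big)+o(1)
\le\int\bar\chi(p_r')^2+o(1),
\end{align*}
with errors bounded uniformly in $r$. Integrate over $[0,R]$, and let
$N\to\infty$ and then $R\to\infty$. We obtain
\[
\limsup_N\cF(-\psi)\le\tfrac12\langle p,\cC p\rangle=\fm^2/2 .
\]

Finally take $q=\ell(\rho-\bar\rho)$, so that $\nu=\nu_\rho$. By \eqref{lag},
$q\in\mathcal Q$ and $\cF(q)=\cF(-\psi)+o(1)$. By Theorem \ref{T1},
$d\mu/d\nu$ is bounded in $L^2(\nu)$. Therefore
\[
H(\mu|\bar\mu)=H(\mu|\nu)+\mu[\phi_q]
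\le C+\nu[\phi_q]+C(\Var_\nu\phi_q)^{1/2}=\sigma_N^2\cF(q)+O(\sigma_N).
\]
This proves \eqref{T2b} and completes the proof of Theorem \ref{T2}.\qed

\section{Some consequences}\label{s7}

\subsection{Local equilibrium}
\begin{proof}[Proof of Corollary \ref{C3}]
Since $v$ vanishes on singletons, \eqref{crude} shows that the marginals of
$\mu$ and $\nu_\rho$ on $B$ are at distance at most $Cm/n$. Let
$\delta^2=\sum_{x\in B}(\rho(x)-\bar\rho(u))^2$. The Hellinger affinity of
product measures factorizes. Hence the distance on $B$ between $\nu_\rho$ and
the Bernoulli measure of density $\bar\rho(u)$ is at most $C\delta$, and it
tends to zero if and only if $\delta\to0$. By \eqref{prof},
$\delta\le C(m^{3/2}/n+m^{1/2}/\ell)$, which gives the upper bound.

Conversely, suppose that the distance tends to zero. Restricting to a
subinterval, it is enough to treat $m\le N^{3/4}$. Then $\delta\to0$. Since
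$nd_z\to b\ne0$ uniformly, $\delta^2\ge c(m^3-m)/n^2$, so $m=o(N^{2/3})$. By
\eqref{lag}, on $B$ we have
$\rho(x)-\bar\rho(u)=O(m/n)-(\psi(u)+o(1))/\ell$. So $\sqrt m/\ell\to0$ as
well.
\end{proof}

In particular, the error in \cite[Theorem 2.1]{DO} is $O(N^{-1}+N^{-\alpha})$.

\subsection{The entropy of the long range correlations}
The density $d\mu/d\nu_\rho$ converges in law to $\cG_0$ and is bounded in
$L^2$. Hence
\[
H(\mu|\nu_\rho)\longrightarrow E[\cG_0\log\cG_0]
=-\tfrac12\big(\log\det(1-K)+\tr K\big).
\]
The left side is the Shannon entropy of $\nu_\rho$ minus that of $\mu$. So the
stationary correction of \cite{DLS,BD} holds along every quasi-static
transformation, once the product measure is centered at the true density.

\subsection{Constant reservoirs}
The same estimates describe the relaxation to a fixed non-equilibrium
stationary state (see \cite{GJMM,Tr,C1} for earlier work on this question). Let
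$a\in(0,1)^2$ be constant, $e(u)=\sin\pi u$ and $S=(\log n)/(2\pi^2)+\tau$ with
$\tau\in\mathbb R$ fixed. Then
\[
\max_{\eta_0}\|\mu_S-\bar\mu\|_\TV\longrightarrow
2\Phi\Big(\frac{\max\{a_-+a_+,\,2-a_--a_+\}}\pi\,e^{-\pi^2\tau}
\langle e,\cC^{-1}e\rangle^{1/2}\Big)-1 .
\]
Indeed, by \eqref{duh},
$\rho_S-\bar\rho=n^{-1/2}e^{-\pi^2\tau}(\kappa_Ne+o(1))$, where
$\kappa_N=\frac2n\sum_x(\eta_0(x)-\bar\rho(u_x))e(u_x)$. The higher modes
contribute $O(e^{-16S})=o(n^{-1/2})$. The maximum of $|\kappa_N|$ is attained
at the empty or the full configuration, and it tends to
$\frac2\pi\max\{a_-+a_+,2-a_--a_+\}$. Apply Proposition \ref{shift}, with
$\sigma_N=1$, along subsequences on which $\kappa_N$ converges.

\end{document}
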